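\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Stratified braid groups: a short proof of the monodromy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salter determined the braids traced out by the roots of a loop of squarefree polynomials whose critical multiplicities stay fixed. They form the kernel of a crossed homomorphism recording winding numbers. We give a short proof that covers every stratum with at least two critical points. We study systems of arcs joining the roots to infinity. The necessary moves on these systems are read off from a polynomial with two critical points, and the fact that they suffice reduces to a statement about two arcs in a disk.
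\end{abstract}

\maketitle

\section{Introduction}

We regard the configuration space $\Conf_n(\C)$ as the space of monic polynomials of degree $n$ with distinct roots, so that a loop of such polynomials determines an element of the braid group $B_n$. For a partition $\kappa=\{k_1,\dots,k_p\}$ of $n-1$, the \emph{stratum} $\Conf_n(\C)[\kappa]$ consists of the polynomials having exactly $p$ critical points, of multiplicities $k_1,\dots,k_p$. Fix a base polynomial $f_*$ in the stratum, and write $B_n[\kappa]\le B_n$ for the image of the fundamental group of the stratum.

\para{Main Question} Which braids lie in $B_n[\kappa]$?

\medskip
Salter \cite{S1} answered this in terms of $r=\gcd(k_1,\dots,k_p)$. Using winding numbers of arcs, he defined a crossed homomorphism $\phi_\kappa\colon B_n\to(\Z/r\Z)^n$, which we recall in Section~\ref{sec:winding}. For a suitable system of standard generators $\sigma_i$, it is determined by
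\begin{equation}\label{eq:phi}
\phi_\kappa(\sigma_i)=e_{i+1},\qquad
\phi_\kappa(\gamma\beta)=\phi_\kappa(\gamma)+\gamma\cdot\phi_\kappa(\beta),
\end{equation}
where $B_n$ acts by permuting coordinates. The purpose of this article is to give a short, self-contained proof of his theorem.

\begin{maintheorem}[Salter \cite{S1,S2}]\label{thm:main}
Let $n\ge2$, and let $\kappa$ be a partition of $n-1$ with $p$ parts. Then
\[
B_n[\kappa]\le\ker(\phi_\kappa).
\]
If $p\ge2$ or $n=2$, the two groups are equal.
\end{maintheorem}

\begin{remark}[The range]
Theorem A of \cite{S1} asserts equality for $n\ge n_0(r)$, where $n_0(1)=2$, $n_0(2)=8$, and $n_0(r)\ge6r$ for $r\ge3$. Since $p=1$ forces $n=r+1$, Theorem~\ref{thm:main} includes all of these cases. The range stated here was first obtained in \cite[Corollary B]{S2}, and it is optimal. Indeed, for $p=1$ and $n\ge3$ the stratum $\{(z-w)^n+c : c\ne0\}$ has cyclic fundamental group, whereas $\ker(\phi_\kappa)$ has finite index in $B_n$.
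\end{remark}

\para{From polynomials to markings} A \emph{marking} of a polynomial is a system of disjoint arcs joining its roots to $\infty$. Each arc has a winding number in $\Z/r\Z$, and a marking is \emph{admissible} if all of these vanish. A braid lies in $\ker(\phi_\kappa)$ when it takes a fixed admissible marking to another one. We use one operation on markings, the \emph{jump}, which moves the end of one arc past its neighbor at $\infty$ and adds $1$ to its winding number. Equality in Theorem~\ref{thm:main} comes from two observations.

First, a polynomial with two critical points exhibits a $k_j$-fold jump: compare the preimages of two opposite rays. The jumps of a given arc form a cyclic group, so the monodromy also realizes $r$-fold jumps. Second, any two admissible markings are related by $r$-fold jumps. An induction reduces this to the case where only two arcs move. That case amounts to the fact that $n-1-r$ consecutive integers meet every residue class modulo $r$, which holds exactly when $p\ge2$.

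\para{Related work} There are two earlier proofs, both due to Salter. In \cite{S1}, loops in the stratum are built by cutting and pasting the translation surface of $df/f$. They are shown to generate the kernel by a factorization algorithm for braid diagrams, followed by a rewriting argument for pure braids in three cases. In \cite{S2}, the theorem is deduced from a finer one, which also tracks the critical points and which we do not reprove.

Our framework comes from these papers. The winding numbers are those of \cite{S1}. Admissible markings, the plan of proving that they form a connected graph, and the device of correcting a winding number by moving the end of an arc all appear in \cite{S2}, where the critical points are marked as well. What is new here is the proof of connectivity and the construction of the monodromy elements. These replace the translation surfaces, the braid factorizations, and the auxiliary arc graphs of the earlier proofs. No result of \cite{S1,S2} is used.

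The reduction to two arcs follows a pattern from the theory of buildings, where M\"uhlherr and Ronan \cite{MR} deduce the connectivity of a set of opposite chambers from the same property in rank two. Preimages of rays under a polynomial are a classical tool; see Dougherty--McCammond \cite{DM}. For the open stratum, Kulikov \cite{K} showed that varying the constant term of a generic polynomial already produces all of $B_n$. The word ``tether'' is borrowed from Hatcher--Vogtmann \cite{HV}.

\para{Outline} Section~\ref{sec:winding} introduces markings, jumps and winding numbers, and proves the containment. Section~\ref{sec:construct} realizes $r$-fold jumps by paths of polynomials. Section~\ref{sec:connect} shows that these jumps connect all admissible markings, and finishes the proof.

\section{Markings and winding numbers}\label{sec:winding}

In this section we define $\phi_\kappa$ and show that it vanishes on $B_n[\kappa]$. When $n=2$, the stratum is all of $\Conf_2(\C)$ and $r=1$, so Theorem~\ref{thm:main} is trivial. We assume $n\ge3$ from now on. All homeomorphisms preserve orientation.

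\subsection{Markings and jumps}

\begin{definition}[Tether, marking]
A \emph{tether} of $f\in\Conf_n(\C)$ is an embedded arc in $\CP^1$ that runs from a root of $f$ to $\infty$ and meets no other root. A \emph{marking} is a set of $n$ tethers, one at each root, that are disjoint except at $\infty$. Both are taken up to isotopy fixing the roots and $\infty$; an isotopy may cross critical points. The \emph{radial marking} of $z^n-1$ consists of the rays $\{tx: 1\le t\le\infty\}$, where $x^n=1$.
\end{definition}

The tethers of a marking are cyclically ordered by the counterclockwise order in which they leave a large disk. A path in $\Conf_n(\C)$ extends to a compactly supported isotopy of $\C$ dragging the roots, and so it \emph{transports} tethers and markings. For loops this is the usual action of $B_n$ by mapping classes. We compose braids as maps, from right to left.

We need three standard facts, which follow from the change-of-coordinates principle and the Alexander lemma (see \cite[Chapters 1--3 and 9]{FM}).
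\begin{enumerate}
\item[(F1)] The group $B_n$ acts transitively on markings.
\item[(F2)] The stabilizer of the radial marking is generated by the braid of the loop $z^n-e^{i\theta}$, $0\le\theta\le2\pi$. This braid takes each radial tether to the next.
\item[(F3)] In a closed disk with one marked interior point, all embedded arcs from that point to a given boundary point are isotopic.
\end{enumerate}
For (F2), note that a braid preserving a marking rotates its cyclic order. If it fixes each tether, it is a power of the full twist, which is the $n^{th}$ power of the given loop.

\begin{definition}[Jump, graph of markings]
Let $M$ be a marking and $x$ a root. Cut $\CP^1$ along the tethers at the other $n-1$ roots. The result is a closed disk with $x$ in its interior and with $n-1$ boundary points, the \emph{corners}, lying over $\infty$. By (F3), the tether at $x$ is determined by the corner at which it ends. The \emph{jump} $J_xM$ is the marking obtained by moving this end to the next corner counterclockwise.

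The \emph{graph of markings} has the markings of $f$ as vertices. Two of them are joined by an edge if they differ by a power of some $J_x$.
\end{definition}

Thus $J_x$ is a permutation of the set of markings, $J_x^{n-1}$ is the identity, and transport commutes with jumps.

Let $M=(a_1,\dots,a_n)$ be a marking numbered in cyclic order. For $1\le i<n$, join the roots of $a_i$ and $a_{i+1}$ by an arc that follows these two tethers and crosses the sector between them near $\infty$. The clockwise half-twists $\sigma_i$ about these arcs are a system of standard generators of $B_n$. They satisfy
\begin{equation}\label{eq:hurwitz}
\sigma_i^{-1}(a_1,\dots,a_n)=(a_1,\dots,a_{i-1},\,a_{i+1},\,a_i',\,a_{i+2},\dots,a_n),
\end{equation}
where $a_i'$ is the tether obtained from $a_i$ by one jump.

\begin{lemma}\label{lem:all}
The graph of markings is connected.
\end{lemma}

\begin{proof}
The group $B_n$ permutes the components. By \eqref{eq:hurwitz}, each $\sigma_i$ preserves the component of $M$. By (F1), this component is the whole graph.
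\end{proof}

\subsection{Winding numbers}

Call $f\in\Conf_n(\C)$ \emph{$r$-divisible} if $r$ divides the multiplicity of each critical point. For such an $f$ and a root $x$, consider the rational function
\[
Q_x(z)=\frac{(z-x)f'(z)}{f(z)}.
\]
We have $Q_x(x)=1$ and $Q_x(\infty)=n$. The poles of $Q_x$ are the other roots, and they are simple. Its zeroes are the critical points, and their orders are divisible by $r$.

\begin{definition}[Winding number, admissible]
Let $\alpha$ be a tether at $x$, represented by an arc that misses the critical points. The argument of $Q_x$ changes along $\alpha$ by $2\pi m$ for some $m\in\Z$. The \emph{winding number} $\psi(\alpha)\in\Z/r\Z$ is the class of $m$. A tether is \emph{admissible} if $\psi(\alpha)=0$, and a marking is \emph{admissible} if all of its tethers are.
\end{definition}

\begin{lemma}\label{lem:psi}
The winding number has the following properties.
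\begin{enumerate}
\item It is well defined, and it is preserved by transport along paths of $r$-divisible polynomials.
\item The jump $J_x$ adds $1$ to the winding number of the tether at $x$.
\item The radial marking of $z^n-1$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two representatives of a tether are homotopic in the complement of the other roots. There all residues of $dQ_x/Q_x$ lie in $r\Z$, so the two values of $m$ agree modulo $r$. Now consider a path $f_t$ and a time $t_0$, and choose a representative that misses the critical points at time $t_0$. For $t$ near $t_0$ the transported arc still misses them, and $m$ varies continuously with $t$. So $\psi$ is locally constant along the path.

(2) Represent the old tether $\alpha$ and the new tether $\alpha'$ by arcs meeting only at their endpoints. The loop that goes out along $\alpha$ and back along $\alpha'$ has on its left a disk containing exactly one further root. By the argument principle, $\psi(\alpha)-\psi(\alpha')=-1$.

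(3) For $x^n=1$ and $t>1$ we have $Q_x(tx)=n(t-1)t^{n-1}/(t^n-1)>0$.
\end{proof}

By (2), any one tether of a marking can be made admissible by jumps, without changing the others. In particular, admissible markings exist.

\subsection{The crossed homomorphism}

Fix an admissible marking $M_*=(a_1,\dots,a_n)$ of $f_*$, numbered in cyclic order, and define
\[
\phi_\kappa(\beta)=\sum_{i=1}^n\psi(\beta^{-1}a_i)\,e_i\in(\Z/r\Z)^n .
\]
Apply $\beta^{-1}$ to \eqref{eq:hurwitz} and use Lemma~\ref{lem:psi}(2). This gives $\phi_\kappa(\sigma_i\beta)=e_{i+1}+\sigma_i\cdot\phi_\kappa(\beta)$. Since $\phi_\kappa(1)=0$ and the $\sigma_i$ generate, \eqref{eq:phi} follows. By definition,
\begin{equation}\label{eq:ker}
\ker(\phi_\kappa)=\{\beta\in B_n:\beta^{-1}M_*\text{ is admissible}\}.
\end{equation}

\begin{proposition}\label{prop:contain}
We have $B_n[\kappa]\le\ker(\phi_\kappa)$.
\end{proposition}

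\begin{proof}
Every polynomial in the stratum is $r$-divisible, so this follows from Lemma~\ref{lem:psi}(1) and \eqref{eq:ker}.
\end{proof}

\begin{remark}[Agreement with the original definition]
In \cite[Section 4]{S1}, winding numbers are measured against the horizontal foliation of $df/f$, and the $a_i$ are horizontal leaves. We check that this gives the same $\psi$, and hence the same $\phi_\kappa$. The check is Hopf's secant argument \cite{H}, and it is not used below.

Let $\alpha\colon[0,\infty)\to\C$ be a smooth regular tether at $x$ that misses the critical points and is horizontal near both ends. Its horizontal winding number counts the turns of
\[
\dot\alpha\,\frac{f'(\alpha)}{f(\alpha)}=Q_x(\alpha)\cdot\frac{\dot\alpha}{\alpha-x}.
\]
Choose a continuous argument $\Theta(s,t)$ of $(\alpha(t)-\alpha(s))/(t-s)$ on $0\le s\le t$, reading the quotient as $\dot\alpha(t)$ when $s=t$. The argument of the last factor above changes on $(0,T]$ by $\Theta(T,T)-\Theta(0,T)$. There are arbitrarily large $T$ for which $\alpha(T)$ is a point of $\alpha([0,T])$ farthest from $x$. For such $T$, every chord $\alpha(T)-\alpha(s)$ makes an angle of at most $\pi/2$ with $\alpha(T)-x$, so the change is at most $\pi/2$ in absolute value. The horizontal winding number and $m$ are therefore integers differing by at most $1/4$, so they are equal.
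\end{remark}

\section{Constructing monodromy elements}\label{sec:construct}

The goal of this section is Proposition~\ref{prop:jumps}, which realizes $r$-fold jumps by paths of polynomials. It is convenient to let critical points collide. Let $Y$ be the set of $(w_1,\dots,w_p,c)\in\C^{p+1}$ for which
\[
f(z)=c+n\int_0^z\prod_{j=1}^p(u-w_j)^{k_j}\,du
\]
has distinct roots. We refer to points of $Y$ by their polynomials, all of which are $r$-divisible. The space $Y$ contains $z^n-e^{i\theta}$ for all $\theta$. It is the complement of a hypersurface, so it is connected. The open subset where the $w_j$ are distinct maps onto the stratum, and we fix a lift of $f_*$ to it.

\begin{definition}[Reachable marking]
A marking of $f\in Y$ is \emph{reachable} if it is obtained by transporting the radial marking of $z^n-1$ along a path in $Y$.
\end{definition}

Reachable markings are admissible, by Lemma~\ref{lem:psi}(1) and (3).

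\begin{lemma}\label{lem:reach}
Let $M$ and $M'$ be reachable markings of two polynomials in $Y$.
\begin{enumerate}
\item Given tethers $\alpha\in M$ and $\alpha'\in M'$, some path in $Y$ transports $M$ to $M'$ and $\alpha$ to $\alpha'$.
\item If both are markings of $f_*$, then every braid taking $M$ to $M'$ lies in $B_n[\kappa]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose paths $\gamma,\gamma'$ in $Y$ that transport the radial marking to $M,M'$. For $m\in\Z$, follow $\gamma$ backwards, then go $m$ times around the loop $z^n-e^{i\theta}$, and then follow $\gamma'$. By (F2), each of these paths transports $M$ to $M'$, and one of them takes $\alpha$ to $\alpha'$. In the situation of (2) the paths are loops, and by (F2) they yield all the braids taking $M$ to $M'$. The locus where two of the $w_j$ coincide has real codimension two in $Y$. So each loop can be homotoped off this locus, and it then gives a loop in the stratum.
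\end{proof}

\begin{lemma}\label{lem:ray}
Let $f\in Y$, and suppose that the ray $R=e^{i\theta}[0,\infty)$ contains no critical value of $f$. Then $f^{-1}(R)$, completed at $\infty$, is a reachable marking.
\end{lemma}

\begin{proof}
The map $f$ is a covering over $R$, so $f^{-1}(R)$ is a marking. For $0\le t\le1$, put
\[
f_t(z)=t^nf(z/t)-(1-t^n)e^{i\theta},
\]
so that $f_1=f$ and $f_0=z^n-e^{i\theta}$. The derivative of $f_t$ is $n\prod(z-tw_j)^{k_j}$. Its critical values are the numbers $t^nv-(1-t^n)e^{i\theta}$, where $v$ is a critical value of $f$. None of them lies on $R$, and in particular none is zero. Hence $f_t$ is a path in $Y$, and the markings $f_t^{-1}(R)$ form an isotopy. (Near $\infty$ they are straight in the coordinate $f_t^{-1/n}$.) Finally, $f_0^{-1}(R)$ consists of radial rays, and it is transported to the radial marking of $z^n-1$ by letting $\theta$ go to $0$.
\end{proof}

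\begin{lemma}\label{lem:example}
Suppose $p\ge2$, and let $k$ be a part of $\kappa$. Then some $f\in Y$ has a marking $M$ and a root $x$ such that $M$ and $J_x^kM$ are both reachable.
\end{lemma}

\begin{proof}
Put $\ell=n-1-k\ge1$, and define
\[
F(z)=n\int_0^z u^k(u-1)^\ell\,du,\qquad f=F-\tfrac12F(1).
\]
The integrand has constant sign on $(0,1)$, so $F(1)$ is real and nonzero. Thus the critical values $f(0)$ and $f(1)$ are nonzero real numbers of opposite signs. Taking one $w_j$ to be $0$ and the rest to be $1$ shows that $f\in Y$. By Lemma~\ref{lem:ray}, the preimages $M_+$ and $M_-$ of the two halves of the imaginary axis are reachable markings. We compare them.

The set $f^{-1}(i\R)$ consists of $n$ disjoint properly embedded lines. Each passes through one root, and is the union of a tether of $M_+$ and a tether of $M_-$. The lines divide $\C$ into simply connected regions. The map $f$ sends each region properly onto the left or right half-plane, with degree equal to the number of sides of the region. By the Riemann--Hurwitz formula, this number is one more than the total multiplicity of the critical points in the region. So the region containing $0$ has $k+1$ sides, the region containing $1$ has $\ell+1$ sides, and every other region has one side.

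The dual graph of this decomposition is a tree in which exactly two vertices are not leaves. These two must be adjacent, so the regions containing $0$ and $1$ share a side $L$. There are $k$ lines on one side of $L$ and $\ell$ on the other, and each of them bounds a one-sided region. These $n-1$ regions are disjoint and contain no roots in their interiors. Pushing across them isotopes the corresponding tethers of $M_+$ to those of $M_-$.

Thus $M_-$ is obtained from $M_+$ by replacing one half of $L$ by the other half. This moves the end of the tether past $k$ other tethers. Hence $M_-=J_x^{\pm k}M_+$, where $x$ is the root on $L$, and one of $M_+,M_-$ serves as $M$.
\end{proof}

\begin{proposition}\label{prop:jumps}
Suppose $p\ge2$. If $M$ is reachable, $x$ is a root, and $r$ divides $m$, then $J_x^mM$ is reachable.
\end{proposition}

\begin{proof}
Transport in $Y$ preserves reachability and commutes with jumps. By Lemma~\ref{lem:reach}(1), the conclusion of Lemma~\ref{lem:example} therefore holds for every reachable marking and every root. So each $J_x^{k_j}$ preserves reachability. Its inverse does too, since $J_x$ has finite order. The integers $k_j$ generate $r\Z$, and the claim follows.
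\end{proof}

\section{Connecting admissible markings}\label{sec:connect}

It remains to show that $r$-fold jumps connect all admissible markings of $f_*$. Throughout this section we assume $p\ge2$, which we use in the form
\[
n-1\ge2r.
\]
We first treat the case where only two tethers move, and then deduce the general case by induction. A \emph{path} of markings means a path in the graph of markings.

\subsection{Two tethers}

\begin{lemma}\label{lem:two}
Let $x\ne y$ be roots. Let $M$ and $M'$ be markings in the same orbit of $\langle J_x,J_y\rangle$, both with admissible tethers at $x$ and $y$. Then $M$ and $M'$ are joined by a path that changes only the tethers at $x$ and $y$, and keeps both of them admissible.
\end{lemma}

\begin{proof}
Put $N=n-2$. Cutting along the other $N$ tethers of $M$ gives a disk with $N$ corners and with $x$ and $y$ in its interior. Identify it with $\{|\zeta|\le2\}$ so that $x=1$, $y=-1$, the corners are the points $2e^{2\pi iu/N}$ for $u\in\Z$, and the tether of $M$ at $y$ is the arc $B_0$ defined next. For $u,v\in\Z$, consider the spirals
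\[
A_u(t)=(1+t)\,e^{2\pi i\,tu/N},\qquad
B_v(t)=(1+t)\,e^{\pi i(1-t)+2\pi i\,tv/N}\qquad(0\le t\le1).
\]
These are tethers at $x$ and $y$ respectively. Suppose that
\begin{equation}\label{eq:strip}
0\le v-u\le N.
\end{equation}
Then for $t<1$, the difference of arguments $\pi(1-t)+2\pi t(v-u)/N$ lies strictly between $0$ and $2\pi$. So $A_u$ and $B_v$ are disjoint away from $\infty$, and together with the other $N$ tethers they form a marking $M(u,v)$.

Cutting further along $B_v$ splits one corner in two. The arcs $A_{v-N},\dots,A_v$ end at the resulting $N+1$ corners, one at each, in counterclockwise order. So they are all the choices for the tether at $x$, and $J_x$ permutes them cyclically in this order. The same holds for $B_u,\dots,B_{u+N}$ and $J_y$ when $A_u$ is fixed. Hence the set of markings $M(u,v)$ contains $M$ and is invariant under $J_x$ and $J_y$, so it contains $M'$ as well. Moreover, two such markings with the same $u$ or the same $v$ are adjacent or equal.

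By Lemma~\ref{lem:psi}(2), we have $\psi(A_{u+1})=\psi(A_u)+1$ and $\psi(B_{v+1})=\psi(B_v)+1$. So the admissible $A_u$ are indexed by a single residue class $U$ modulo $r$, and the admissible $B_v$ by a single residue class $V$. We must connect the pairs $(u,v)\in U\times V$ satisfying \eqref{eq:strip}. Those with the same $u$ are already adjacent. For any $u\in U$, the interval $[u+r,u+N]$ contains $n-1-r\ge r$ integers, so it contains some $v\in V$. Then $(u,v)$ and $(u+r,v)$ both satisfy \eqref{eq:strip}, and they are adjacent. This connects each $u\in U$ to the next.
\end{proof}

\subsection{All tethers}

\begin{proposition}\label{prop:connected}
The admissible markings span a connected subgraph of the graph of markings.
\end{proposition}

\begin{proof}
Number the roots $x_1,\dots,x_n$, and write $J_i$ for $J_{x_i}$. Let $X_k$ be the subgraph spanned by the markings whose tethers at $x_1,\dots,x_k$ are admissible. We show by induction that $X_k$ is connected; the case $k=n$ is the proposition. The case $k=0$ is Lemma~\ref{lem:all}.

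Given two vertices of $X_k$, join them by a path $M_0,\dots,M_s$ in $X_{k-1}$. Apply a power of $J_k$ to each $M_t$ to obtain a vertex $\widehat M_t$ of $X_k$, leaving $M_0$ and $M_s$ unchanged. It suffices to join $\widehat M_t$ to $\widehat M_{t+1}$ in $X_k$.

The markings $M_t$ and $M_{t+1}$ differ by a power of some $J_j$. If $j=k$, then $\widehat M_t$ and $\widehat M_{t+1}$ are adjacent or equal. Otherwise they lie in one orbit of $\langle J_j,J_k\rangle$. If $j<k$, their tethers at $x_j$ are admissible. If $j>k$, we make them admissible by applying powers of $J_j$, which are steps inside $X_k$. In both cases Lemma~\ref{lem:two} now provides a path between the two markings. This path lies in $X_k$, since it changes only the tethers at $x_j$ and $x_k$ and keeps them admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=2$ was noted at the start of Section~\ref{sec:winding}, and the containment is Proposition~\ref{prop:contain}. Suppose $p\ge2$.

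Since $Y$ is connected, $f_*$ has a reachable marking, and this marking is admissible. By Lemma~\ref{lem:psi}(2), adjacent admissible markings differ by some $J_x^m$ with $m$ divisible by $r$. Propositions~\ref{prop:jumps} and~\ref{prop:connected} therefore show that every admissible marking of $f_*$ is reachable.

Now let $\beta\in\ker(\phi_\kappa)$. By \eqref{eq:ker}, both $\beta^{-1}M_*$ and $M_*$ are admissible, hence reachable. The braid $\beta$ takes the first to the second, so $\beta\in B_n[\kappa]$ by Lemma~\ref{lem:reach}(2).
\end{proof}

\end{document}
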